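\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Mst}{\mathcal{M}}
\newcommand{\Mstil}{\widetilde{\mathcal{M}}}
\newcommand{\Fields}{\mathcal{F}_0(M/^{\nabla}G)}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\Cw}{\mathrm{C}_{\mathrm{w}}}
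\newcommand{\dEll}{\widehat{\mathrm{Ell}}{}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\sq}{/\!\!/}

\begin{document}

\title[The field theory model for equivariant elliptic cohomology]{A short proof of the field theory model for complex analytic equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans and Tripathy compare analytic functions on the inertia fields of a gauged supersymmetric sigma model with the de~Rham model for equivariant elliptic cohomology. We give a short proof of this comparison for all compact Lie groups, using an explicit retraction of fields onto a twisted sector. The definition of an analytic function must be read with deformations that vary in super families. With its literal reading, we show that the comparison map is a split surjection, identify the kernel, and give an example for $\SU(2)$ in which the kernel is nonzero.
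\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten's interpretation of elliptic genera~\cite{Witten} led Segal~\cite{Segal}, and later Stolz and Teichner~\cite{ST}, to propose that 2-dimensional supersymmetric field theories are cocycles for elliptic cohomology. Over~$\C$, for a manifold $M$ with an action of a compact Lie group~$G$, the relevant theory goes back to Grojnowski~\cite{Groj}. It is a sheaf on a moduli stack $\Bun_G(\EE)$ of flat $G$-bundles on elliptic curves. Near the bundle with holonomy $h=(h_1,h_2)$ it is built from the equivariant cohomology of the fixed locus~$M^h$, and these local descriptions are glued by translations in the Lie algebra. Berwick-Evans and Tripathy~\cite{BET19} refined it to a sheaf $\dEll_G^\bullet(M)$ of commutative differential graded algebras (cdgas). Loop space constructions have since been given by Spong~\cite{Spong} and, in algebraic geometry, by Bouaziz and Khan~\cite{BK}.

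The link to field theory is the main theorem of~\cite{BET18}. There, analytic functions on a stack $\Fields$ of \emph{inertia fields} form a sheaf of cdgas on a super moduli stack~$\Mst_G$. Theorem~1.6 of that paper states that the inverse image of this sheaf along a map $\iota\colon\Bun_G(\EE)\to\Mst_G$ is $\dEll_G^\bullet(M)$.

\subsection*{Summary of results}
We give a short proof of this comparison. One point in the definitions has to be settled first. An analytic function is required to be invariant under certain deformations of the holonomy. In~\cite[Definition~5.3]{BET18}, the holonomy being deformed and the abelian subalgebra along which it moves are constant on the parameter supermanifold. We call the resulting functions \emph{weakly analytic}, and say \emph{analytic} when these data are allowed to vary in families. Write $\Cw^\bullet$ and $\Ch^\bullet$ for the corresponding sheaves of cdgas.

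The distinction matters. \emph{Taken literally, that is, for $\Cw^\bullet$, the comparison theorem is false.} We prove it for $\Ch^\bullet$ with no added hypothesis on $M$ or $G$, and we determine what remains true for~$\Cw^\bullet$.

\subsection*{Main construction: A retraction onto a twisted sector}
The essential components of an inertia field are a modulus $\tau\in\HH$, a holonomy, an element $z\in\fg_\C$ and a point $\phi$ of $\Pi TM$, where $z$ and $\phi$ are fixed by the holonomy. The fields with a given holonomy $h$ form a \emph{twisted sector}, and functions on it are equivariant differential forms on~$M^h$. The slice theorem for the orbit of $h$ in $G\times G$ conjugates any nearby holonomy to $he^Y=(h_1e^{Y_1},h_2e^{Y_2})$, where $Y_1,Y_2$ commute with $h$ and with each other. Then $z$ and $\phi$ are fixed by $h$ and annihilated by~$Y$, so that
\[
r(\tau,he^Y,z,\phi)=(\tau,h,z+Y_1-\tau Y_2,\phi)
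\]
retracts the nearby fields onto the twisted sector. Near the sector, the analytic functions turn out to be exactly the pullbacks along~$r$.

\subsection*{Results I: The cocycle model}

\begin{thm}[\S\ref{sec:proof}]\label{thm:main}
For every compact Lie group $G$ and $G$-manifold $M$, restriction to twisted sectors is an isomorphism of sheaves of cdgas on $\Bun_G(\EE)$,
\[
\kappa\colon\iota^{-1}\Ch^\bullet(\Fields)\xrightarrow{\ \sim\ }\dEll_G^\bullet(M),
\]
natural in $M$ and $G$.
\end{thm}

The argument in~\cite{BET18} restricts functions successively to a centralizer, to a maximal torus and to a twisted sector. It invokes Chevalley restriction, a family version of a lemma of Block and Getzler, and a stalk computation from~\cite{BET19}. The retraction replaces all of these. We take only definitions from those two papers. Our other inputs are the equivariant tubular neighborhood theorem and the conjugacy of maximal tori.

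Descent to centralizers along slices is an old idea. It underlies the bouquets of Block--Getzler~\cite{BG} and Duflo--Vergne~\cite{DV}, and it has algebraic and holomorphic counterparts for bundles on elliptic curves~\cite{LN,FGL}. The translation in $r$ is the one in Grojnowski's gluing. Slices for super families already appear in~\cite[\S A.7]{BET18}, for one group element at a time. Here the slice theorem is applied once, to the pair, and is used to write down the inverse of~$\kappa$.

\subsection*{Results II: Weakly analytic functions}
Let $\N^\bullet\subset\iota^{-1}\Cw^\bullet$ be the ideal of germs having a representative that vanishes on every twisted sector.

\begin{thm}[\S\ref{sec:proof}]\label{thm:weak}
Restriction to twisted sectors induces a natural isomorphism of sheaves of cdgas
\[
\iota^{-1}\Cw^\bullet(\Fields)/\N^\bullet\xrightarrow{\ \sim\ }\dEll_G^\bullet(M),
\]
and $\iota^{-1}\Cw^\bullet=\iota^{-1}\Ch^\bullet\oplus\N^\bullet$.
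\end{thm}

Thus one may also keep the definition of~\cite{BET18} and identify functions that agree on all twisted sectors. Whenever the comparison map is an isomorphism for the literal definition, $\N^\bullet=0$ and the literal statement coincides with Theorem~\ref{thm:main}. In general some correction is unavoidable.

\begin{prop}[\S\ref{sec:example}]\label{prop:example}
For $G=\SU(2)$ and $M=\C^2\oplus\Sym^3\C^2$, the ideal $\N^\bullet$ is nonzero. There is no isomorphism $\iota^{-1}\Cw^\bullet(\Fields)\simeq\dEll_G^\bullet(M)$ that is natural in~$G$.
\end{prop}

\subsection*{Outline}
Section~\ref{sec:fields} sets up inertia fields and the two sheaves of functions. Section~\ref{sec:twisted} constructs the retraction. Section~\ref{sec:compare} recalls the de~Rham model and proves Theorems~\ref{thm:main} and~\ref{thm:weak}. Section~\ref{sec:example} proves Proposition~\ref{prop:example} and is not needed for those theorems. Appendix~\ref{app} proves the facts we use about sheaves on the site of supermanifolds.

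\subsection*{Notation and conventions}
As in~\cite{BET18}, $M$ is assumed to embed equivariantly in a finite-dimensional orthogonal representation~$R$ of~$G$. Fix an invariant inner product on~$\fg$, and let $G_0$ be the identity component. For a commuting pair $h$, write $G^h,\fg^h,M^h$ for the common fixed points, and put $G_0^h=G_0\cap G^h$. For a pair $Y=(Y_1,Y_2)$ in $\fg$, put $Y_\tau=Y_1-\tau Y_2$.

Structure sheaves of supermanifolds are defined over~$\C$. For a real vector space $V$ and a supermanifold $S$, set $\underline V(S)=C^\infty(S)^{\rm ev}\otimes_\R V$ and $\Omega^1(S;V)=\Omega^1(S)\otimes_\R V$. The $S$-points of $V$ are the elements of $\underline V(S)$ with real reduced part. Inequalities for $S$-points refer to reduced parts, and an $S$-point is \emph{constant} if it is pulled back from~$\pt$. A \emph{function} on a sheaf is a natural transformation to~$C^\infty(-)$. The growth condition at $\partial\HH$ in~\cite{BET18} does not affect stalks. It can be imposed on both sides of~$\kappa$, and we omit it.

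\section{Inertia fields and analytic functions}\label{sec:fields}

This section writes out the objects of~\cite[\S\S3--5]{BET18} in components.

\subsection{Inertia fields in the Wess--Zumino gauge}
Let $\Lat$ be the space of based lattices $\Lambda=(\lambda_1,\lambda_2)$, with $\tau=\lambda_1/\lambda_2\in\HH$ and $\vol=|\lambda_2|^2\,{\rm Im}\,\tau$. An inertia field over $S$ consists of $\Lambda\in\Lat(S)$, a map $x+\theta\psi\colon S\times\R^{0|1}\to M$, a connection
\[
d\theta\,\chi+\theta d\theta\,X+A,\qquad \chi\in\Pi\fg(S),\quad X\in\underline\fg(S),
\]
and two commuting gauge transformations $h_1,h_2$ that fix the map and the connection. Here $A=A_0+\theta A_1$ is the component along~$S$; its even and odd coefficients make up an element of $\Omega^1(S;\fg)$. Symmetries are differentiated only along $\R^{0|1}$, so $A$ transforms as $x+\theta\psi$ would for the adjoint representation. Each rescaling or symmetry below acts on $(A_0,A_1)$ by the formula displayed for the map to~$M$.

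An element of $G(S)$ acts on the connection by the adjoint action, and the gauge transformation $e^{\theta\gamma}$ translates $\chi$ by~$\gamma$. So a unique $e^{\theta\gamma}$ puts a field in the Wess--Zumino gauge $\chi=0$. Gauge transformations between such fields, including $h_1$ and $h_2$, lie in~$G(S)$. We use the normalized coordinates
\[
z=\vol\cdot\lambda_2^{-1}X,\qquad \xi=\vol^{1/2}\psi,\qquad\phi=(x,\xi).
\]

\begin{defn}
Let $\X(M)$ be the sheaf whose $S$-points, called \emph{fields}, are tuples
\[
\Phi=(\Lambda,h,z,A,\phi)\in\Lat(S)\times G(S)^2\times\underline\fg(S)\times\Omega^1(S;\fg)\times\Pi TM(S)
\]
such that $h_1$ and $h_2$ commute and fix $z$, $A$ and~$\phi$. We call $h$ the \emph{holonomy}.
\end{defn}

The stack $\Fields$ is the quotient of the coarse quotient $\X(M)/G_0$ by the remaining symmetries. These are $\pi_0(G)$, dilations, changes of basis and supertranslations. A dilation $\mu\in\C^\times$ sends $(\Lambda,X,\psi)$ to $(\mu^2\Lambda,\bar\mu^{-2}X,\bar\mu^{-1}\psi)$. In normalized coordinates, dilations and elements $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(\Z)$ act by
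\begin{align}
(\Lambda,\xi)&\mapsto(\mu^2\Lambda,\mu\xi),\label{eq:dilate}\\
(\Lambda,h,z)&\mapsto\Big((a\lambda_1+b\lambda_2,c\lambda_1+d\lambda_2),\ (h_1^ah_2^b,h_1^ch_2^d),\ \frac{z}{c\tau+d}\Big),\label{eq:SL2}
\end{align}
and fix the other components. The supertranslation $\theta\mapsto\theta-\eta$ changes $x$ by $-\eta\psi$ and $\chi$ by~$\eta X$. Restoring the gauge then changes $\psi$ by $\eta X\cdot x$, where we compute in~$R$. After replacing $\eta$ by $-\vol^{1/2}\eta$, we obtain
\begin{equation}\label{eq:Q}
q_\eta(x,\xi)=(x+\eta\xi,\ \xi-\eta\lambda_2z\cdot x),\qquad (Qf)(\Phi)=\partial_\eta f(q_\eta\Phi).
\end{equation}
This is the familiar supergeometric form of the Cartan differential~\cite{Kalkman,KS}. The maps $q_{\eta'}q_\eta$ and $q_{\eta+\eta'}$ differ by $\exp(\eta\eta'\lambda_2z)\in G_0(S)$, so $Q^2=0$ on $G_0$-invariant functions.

\subsection{Deformations and analytic functions}

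\begin{defn}\label{defn:deform}
A \emph{deformation} of a field $\Phi=(\Lambda,h,z,A,\phi)$ over $S$ is a pair $Y\in\fg(S)^2$ whose entries commute, are fixed by $h_1,h_2$, and annihilate $z$, $A$ and~$\phi$. It determines a field
\[
\Phi^Y=(\Lambda,he^Y,z-Y_\tau,A,\phi).
\]
\end{defn}

\begin{defn}\label{defn:analytic}
Let $f$ be a $G_0$-invariant function on an invariant open subsheaf of $\X(M)$ that is holomorphic in $\Lambda$ when $(h,z,A,\phi)$ is held fixed.
\begin{enumerate}
\item The function $f$ is \emph{analytic} if $\partial_t|_{t=0}f(\Phi^{tY})=0$ for every field $\Phi$ in its domain and every deformation $Y$ of~$\Phi$.
\item It is \emph{weakly analytic} if it locally has the following property. For each commuting pair $h\in G^2$ and abelian subalgebra $\fa\subset\fg^h$ there is an $\epsilon>0$ such that $f(\Phi^Y)=f(\Phi)$, where both sides are defined, whenever $\Phi$ has constant holonomy $h$, its components $z,A,\phi$ are annihilated by~$\fa$, and $Y\in\fa(S)^2$ satisfies $|Y|<\epsilon$.
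\end{enumerate}
\end{defn}

\begin{rmk}
Part~(2) is~\cite[Definitions~5.3, 5.5 and~5.6]{BET18}, with the following normalizations. The shift in Definition~5.1 there is printed as $X\mapsto X+\lambda_2Y_1-\lambda_1Y_2$, which does not commute with dilations. We use the shift $z\mapsto z-Y_\tau$ that matches the de~Rham model and the holomorphic coordinates in~\cite[\S7.6]{BET18}. On both sides of the comparison we let $\SL_2(\Z)$ act on $h$ by the same matrix as on~$\Lambda$, so that $\lambda_2Y_1-\lambda_1Y_2$ is invariant. The rescaling of $A$ is immaterial, since neither restrictions to twisted sectors nor the functions we construct depend on~$A$. None of these choices affects the example in~\S\ref{sec:example}.
\end{rmk}

\begin{lem}\label{lem:const}
Let $Y$ be a deformation of $\Phi$, and suppose that $\Phi^{tY}$ lies in the domain of $f$ for all $t\in[0,1]$. If $f$ is analytic, then $f(\Phi^Y)=f(\Phi)$. The same holds if $f$ is weakly analytic and both $Y$ and the holonomy of $\Phi$ are constant.
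\end{lem}

\begin{proof}
Apply Definition~\ref{defn:analytic} to $\Phi^{t_0Y}$ for each $t_0\in[0,1]$, taking $\fa$ to be the span of $Y_1,Y_2$ in the weak case. This shows that $\partial_tf(\Phi^{tY})$ vanishes on $[0,1]\times S$.
\end{proof}

\begin{lem}\label{lem:preserve}
Both classes of functions are preserved by $Q$, by $\SL_2(\Z)\times G$, and by pullback along maps $M\to M'$ that are equivariant for a homomorphism $G\to G'$.
\end{lem}

\begin{proof}
Each operation comes from a map of fields that takes deformations to deformations and intertwines $\Phi\mapsto\Phi^Y$. This is clear for $G$ and for pullback. For $\SL_2(\Z)$, transform $Y$ by the same matrix as $h$; then $Y_\tau$ is divided by $c\tau+d$, as is~$z$. For~$q_\eta$, the equations $Y_ix=0$, $Y_i\xi=0$ and $[Y_i,z]=0$ show that $Y_i$ annihilates $q_\eta\phi$ and that $(z-Y_\tau)\cdot x=z\cdot x$.

Finally, $\Lambda$ enters the other components in~\eqref{eq:SL2} and~\eqref{eq:Q} only through a scalar $w=(c\tau+d)^{-1}$ or $w=\lambda_2$. The formulas make sense for any $w\in\underline\R(S)$, so the dependence on $w$ is holomorphic by Lemma~\ref{lem:hol}. Hence holomorphy in $\Lambda$ is preserved.
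\end{proof}

\subsection{The $Q$-cohomology sheaf}
Let $\mathcal{C}^2[G]$ be the coarse quotient by $G_0$ of the sheaf of commuting pairs on ordinary manifolds, and let $\Mstil_G=\X(\pt)/(G_0\times\C^\times)$. Put
\[
\Bun_G(\EE)=[\HH\times\mathcal{C}^2[G]\sq\SL_2(\Z)\times\pi_0(G)],\qquad
\Mst_G=[\Mstil_G\sq\SL_2(\Z)\times\pi_0(G)].
\]
Sheaves on these stacks are equivariant sheaves on $\HH\times\mathcal{C}^2[G]$ and $\Mstil_G$, which we regard as topological spaces as in~\S\ref{app:open}. Their points are $(\tau,[h])$ and $(\tau,[h,z])$ with $z\in\fg_\C^h$, respectively. Setting $z=0$ and $A=0$ defines the continuous equivariant map $\iota(\tau,[h])=(\tau,[h,0])$.

\begin{defn}
For $U\subset\Mstil_G$ open, let $\Ch^k(U)=\Ch^k(\Fields)(U)$ be the space of analytic functions on the fields over $U$ that have \emph{weight} $k$, meaning $f(\mu\cdot\Phi)=\mu^kf(\Phi)$. Define $\Cw^k(U)$ in the same way from weakly analytic functions.
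\end{defn}

By~\eqref{eq:dilate} and~\eqref{eq:Q}, the element $-1\in\C^\times$ acts as the parity involution and $Q$ raises weight by one. So Lemma~\ref{lem:preserve} makes $(\Ch^\bullet,Q)$ and $(\Cw^\bullet,Q)$ sheaves of cdgas on~$\Mst_G$.

\section{Twisted sectors and slices}\label{sec:twisted}

Fix a commuting pair $h\in G^2$. We compute the functions on its twisted sector and then retract the nearby fields onto it.

\subsection{Functions on a twisted sector}
The \emph{twisted sector} $\X(M)_h$ consists of the fields with constant holonomy~$h$. Near a point of $M^h$ the compact group generated by $h$ acts linearly in suitable coordinates, so
\[
\X(M)_h=\Lat\times\underline{\fg}^h\times\Omega^1(-;\fg^h)\times\Pi TM^h.
\]
For a $G_0^h$-invariant open set $W\subset\HH\times\fg_\C^h$, define the cdga
\[
\A_h^\bullet(W)=\mathcal{O}\big(W;\Omega^\bullet(M^h)[\beta,\beta^{-1}]\big)^{G_0^h},\qquad|\beta|=-2,
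\]
with the Cartan differential $d-\beta^{-1}i_z$, where $i_z$ is contraction with the vector field of~$z$.

\begin{lem}\label{lem:sector}
Setting $\beta=\lambda_2^{-1}$ identifies $\A_h^k(W)$ with the $G_0^h$-invariant functions on the part of $\X(M)_h$ over $W$ that have weight $k$ and are holomorphic in~$\Lambda$. It identifies the Cartan differential with~$Q$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:hol} and~\ref{lem:forms}, functions on the sector are holomorphic in $z$ and independent of~$A$. Functions on $\Pi TM^h$ are differential forms. So the functions in question are invariant holomorphic families $\sum_jf_j(\Lambda,z)$ with $f_j\in\Omega^j(M^h)$. The weight condition reads $\mu^jf_j(\mu^2\Lambda,z)=\mu^kf_j(\Lambda,z)$. It says that $f_j=0$ for $k-j$ odd, and that otherwise $f_j=\lambda_2^{(k-j)/2}\alpha_j(\tau,z)$. Finally, \eqref{eq:Q} gives $Q=d-\lambda_2i_z$.
\end{proof}

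For a section $f$ of $\Ch^k$ or $\Cw^k$, we write $f_h$ for its restriction to $\X(M)_h$, viewed as a section of~$\A_h^k$.

\subsection{The retraction}
For an isometric action of a compact Lie group, the normal exponential map of an orbit is an equivariant open embedding on a sufficiently small disk bundle~\cite[\S VI.2]{Bredon}. Apply this to conjugation on $G\times G$. After left translation, the tangent space to the orbit at $h$ consists of the pairs $(\Ad_{h_i}^{-1}Z-Z)_{i=1,2}$ with $Z\in\fg$. Its orthogonal complement $\nu\subset\fg^2$ contains $(\fg^h)^2$. For a small ball $\nu_\epsilon\subset\nu$ we obtain an equivariant open embedding
\[
G\times_{G^h}\nu_\epsilon\hookrightarrow G\times G,\qquad[g,Y]\mapsto g(he^Y)g^{-1}.
\]
Let $p$ be the equivariant projection from its image to $G/G^h$. Let $\T$ be the image of the open subset $G_0\times_{G_0^h}\nu_\epsilon$.

Shrink $\epsilon$ so that $\exp$ embeds the $\epsilon$-ball of $\fg$, and so that the following hold on $R\oplus\fg$ for all $Z\in\fg^h$ with $|Z|<\epsilon$. The operator $E(Z)=\sum_{n\ge0}Z^n/(n+1)!$ is invertible, and $h_ie^Z-1$ is invertible on the orthogonal complement of the $h_i$-fixed vectors.

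\begin{lem}\label{lem:slice}
Let $S$ be a supermanifold.
\begin{enumerate}
\item Locally in $S$, every element of $\T(S)$ is $G_0(S)$-conjugate to some $he^Y$ with $Y\in\nu_\epsilon(S)$. If $g\in G_0(S)$ conjugates $he^Y$ to another such element $he^{Y'}$, then $g\in G_0^h(S)$ and $Y'=\Ad_gY$.
\item If $Y\in\nu_\epsilon(S)$ and $u=he^Y$ is a commuting pair, then $Y\in\fg^h(S)^2$ and $[Y_1,Y_2]=0$.
\item In the situation of~{\rm(2)}, let $v\in L\otimes_\R(R\oplus\fg)$ for a $C^\infty(S)$-module~$L$. Then $u_iv=v$ if and only if $h_iv=v$ and $Y_iv=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $G_0\to G_0/G_0^h$ has local sections, and the fiber of $p$ over the base point is $he^{\nu_\epsilon}$. This gives the first claim in~(1). The second follows by applying $p$, since the stabilizer of the base point in $G(S)$ is~$G^h(S)$.

If $u$ is a commuting pair, conjugation by $u_i$ fixes~$u$. It therefore fixes $p(u)$, which is the base point. So $u_i\in G^h(S)$. Then $e^{Y_i}\in G^h(S)$, and $Y_i\in\fg^h(S)$ because $\exp$ is an equivariant embedding on the $\epsilon$-ball.

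For~(3), $Y_i$ preserves the $h_i$-fixed subspace and its complement. On the complement, $u_i-1$ is invertible. On the fixed subspace, $u_i-1=E(Y_i)Y_i$ with $E(Y_i)$ invertible. The inverses are smooth functions of $Y_i$, so they exist for $S$-points too. This proves~(3).

Finally, $u_1$ commutes with $u_2$ and $h_2$, hence with $e^{Y_2}$, so it fixes~$Y_2$. Taking $v=Y_2$ in~(3) gives $[Y_1,Y_2]=0$.
\end{proof}

A field $\Phi$ is \emph{in the slice} if its holonomy is $he^Y$ with $Y\in\nu_\epsilon(S)$. Parts~(2) and~(3) then say that $-Y$ is a deformation of~$\Phi$. We set
\begin{equation}\label{eq:r}
r(\Phi)=\Phi^{-Y}=(\Lambda,h,z+Y_\tau,A,\phi)\in\X(M)_h(S).
\end{equation}
By part~(1), this defines a map of sheaves
\[
r\colon\{\text{fields with holonomy in }\T\}/G_0\longrightarrow\X(M)_h/G_0^h.
\]
It is the identity on the twisted sector, and it commutes with dilations and with the projection $\X(M)\to\X(\pt)$. In particular, an invariant open set $W\subset\HH\times\fg_\C^h$ has an open preimage $r^{-1}W\subset\Mstil_G$.

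\section{The comparison with equivariant elliptic cohomology}\label{sec:compare}

We show that $r$ identifies the stalks of $\iota^{-1}\Ch^\bullet$ with germs of equivariant forms, and deduce the two theorems.

\subsection{The de~Rham model}
Let $\A_{\tau,h}^\bullet$ be the colimit of $\A_h^\bullet(W)$ over the invariant neighborhoods $W$ of $(\tau,0)$. For a small commuting pair $Y\in(\fg^h)^2$, Lemma~\ref{lem:slice} gives $M^{he^Y}\subset M^h$ and $G_0^{he^Y}\subset G_0^h$. Write $\res$ for restriction along these inclusions. The following is~\cite[Definition~C.4]{BET18}, written in terms of germs.

\begin{defn}\label{defn:Ell}
A section of $\dEll_G^\bullet(M)$ over an open set $B\subset\HH\times\mathcal{C}^2[G]$ is a family of germs $\alpha_{\tau,h}\in\A_{\tau,h}^\bullet$, for $(\tau,[h])\in B$, with two properties.
\begin{enumerate}
\item For $g\in G_0$ we have $\alpha_{\tau,h}=g^*\alpha_{\tau,ghg^{-1}}$.
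\item Each $\alpha_{\tau,h}$ has a representative $\alpha$ such that, for all $\tau'$ near $\tau$ and all small commuting pairs $Y\in(\fg^h)^2$, the element $\alpha_{\tau',he^Y}$ is the germ at $(\tau',0)$ of
\[
(\sigma,z)\mapsto\res\,\alpha(\sigma,z+Y_\sigma).
\]
\end{enumerate}
Products and differentials are taken germ by germ. The group $\pi_0(G)$ acts by pullback of forms. An element of $\SL_2(\Z)$ acts on $\tau,h,z$ as in~\eqref{eq:SL2} and sends $\beta$ to $\beta/(c\tau+d)$.
\end{defn}

By Lemma~\ref{lem:slice}, the points $(\tau',[he^Y])$ with $|\tau'-\tau|$ and $|Y|$ small form a neighborhood of $(\tau,[h])$. Properties~(1) and~(2) therefore show that evaluation is injective on stalks:
\begin{equation}\label{eq:ev}
\dEll_G^\bullet(M)_{(\tau,[h])}\hookrightarrow\A_{\tau,h}^\bullet.
\end{equation}

\subsection{Analytic functions near a twisted sector}

\begin{prop}\label{prop:extend}
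For $\alpha\in\A_h^k(W)$, the function $r^*\alpha$ is a section of both $\Ch^k$ and $\Cw^k$ over $r^{-1}W$, and $(r^*\alpha)_h=\alpha$.
\end{prop}

\begin{proof}
Invariance, the weight and the last equation are immediate from the properties of~$r$. The remaining conditions can be checked on fields $\Phi$ in the slice, say with holonomy~$he^Y$. There $r^*\alpha$ is the value of $\alpha(\tau,z+Y_1-\tau Y_2)$ at $\phi$, which is holomorphic in~$\Lambda$.

Let $Z$ be a deformation of~$\Phi$. Each $Z_j$ is fixed by $h_ie^{Y_i}$, so by Lemma~\ref{lem:slice}(3) it lies in $\fg^h(S)$ and commutes with $Y_1,Y_2$. If $|Y+Z|<\epsilon$, then $\Phi^Z$ is in the slice with holonomy $he^{Y+Z}$, and~\eqref{eq:r} gives
\[
r(\Phi^Z)=r(\Phi).
\]
Replacing $Z$ by $tZ$ shows that $r^*\alpha$ is analytic. If the holonomy of $\Phi$ is constant, then so is $Y$, and the equation holds whenever $|Z|<\epsilon-|Y|$. Hence $r^*\alpha$ is weakly analytic.
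\end{proof}

\begin{prop}\label{prop:rigid}
Let $f$ be a section of $\Ch^k$ or $\Cw^k$ over a neighborhood $U$ of $(\tau,[h,0])$. There is a smaller neighborhood $U'$ over which $f=r^*f_h$ on all fields with constant holonomy. If $f$ is analytic, then $f=r^*f_h$ on all fields over~$U'$.
\end{prop}

\begin{proof}
Let $U'$ consist of the points represented by some $\Phi\in\X(\pt)(\pt)$ in the slice, with holonomy $he^Y$, such that $\Phi^{-tY}$ lies over $U$ for every $t\in[0,1]$. By Lemma~\ref{lem:slice}(1), this condition does not depend on the representative. It holds at $(\tau,[h,0])$, where $Y=0$.

For a family $\Phi$ in the slice over $S$, the fields $\Phi^{-tY}$ form a family over $\R\times S$, along which $U$ pulls back to an open set. Since $[0,1]$ is compact, $U'$ pulls back to an open subset of~$S$. Any family with holonomy in $\T$ can locally be conjugated into the slice, so $U'$ is open.

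Now conjugate a field $\Phi$ over $U'$ into the slice, using a constant element of $G_0$ if its holonomy is constant. Lemma~\ref{lem:const} gives $f(\Phi)=f(\Phi^{-Y})=f_h(r(\Phi))$ in the stated cases.
\end{proof}

\subsection{The proof of Theorems~\ref{thm:main} and~\ref{thm:weak}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a section $f$ of $\Ch^k$ or $\Cw^k$ over $U$, and a point $(\tau,[h])\in\iota^{-1}U$, let $\kappa(f)_{\tau,h}$ be the germ of $f_h$ at $(\tau,0)$. Property~(1) in Definition~\ref{defn:Ell} follows from the invariance of~$f$. Proposition~\ref{prop:rigid} gives the formula in property~(2), with $\alpha=f_h$, whenever $(\tau',[he^Y,0])\in U'$. This holds for all $\tau'$ near $\tau$ and all small~$Y$. Indeed, $G_0^h$ conjugates $Y$ into a fixed maximal abelian subalgebra $\ft\subset\fg^h$, and $U'$ pulls back to a neighborhood of $(\tau,0)$ in the manifold $\HH\times\ft^2$.

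We obtain maps from $\Ch^\bullet$ and $\Cw^\bullet$ to $\iota_*\dEll_G^\bullet(M)$, whose adjoints we call~$\kappa$. They are maps of cdgas by Lemma~\ref{lem:sector}. The group $\SL_2(\Z)\times G$ carries twisted sectors to twisted sectors by the formulas in Definition~\ref{defn:Ell}, so $\kappa$ is equivariant. A map $M\to M'$ equivariant for $\rho\colon G\to G'$ carries the $h$-sector to the $\rho(h)$-sector, where it induces the usual pullback of equivariant forms. So $\kappa$ is natural.

On stalks, consider the composition
\[
\Ch^\bullet_{(\tau,[h,0])}\xrightarrow{\ \kappa\ }\dEll_G^\bullet(M)_{(\tau,[h])}\hookrightarrow\A_{\tau,h}^\bullet,\qquad f\mapsto f_h.
\]
By Propositions~\ref{prop:extend} and~\ref{prop:rigid}, it is bijective with inverse~$r^*$. The second arrow is the injection~\eqref{eq:ev}, so the first arrow is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
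Every germ in $\iota^{-1}\Ch^\bullet$ has the form $r^*\alpha$, so it is weakly analytic by Proposition~\ref{prop:extend}. Theorem~\ref{thm:main} then gives $\iota^{-1}\Cw^\bullet=\iota^{-1}\Ch^\bullet\oplus\ker\kappa$. Clearly $\N^\bullet\subset\ker\kappa$. Conversely, if $\kappa$ kills the germ of $f$ at $(\tau,[h])$, then $f_h$ vanishes on an invariant neighborhood $W$ of $(\tau,0)$. By Proposition~\ref{prop:rigid}, $f$ vanishes on every twisted sector over $U'\cap r^{-1}W$.
\end{proof}

\begin{rmk}
If $G$ is finite, or if $G$ is abelian and $M=\pt$, then $\N^\bullet=0$. In the first case holonomies are locally constant. In the second, the holonomy ranges over an ordinary manifold that is a direct factor of~$\X(\pt)$. In particular, the literal statement holds for $M=\pt$ and $G$ a torus, which is the case used for group laws in~\cite[\S8]{BET18}.
\end{rmk}

\section{A function that vanishes on every twisted sector}\label{sec:example}

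Let $G=\SU(2)$, let $V_2=\C^2$ and $V_4=\Sym^3V_2$, and let $M=V_2\oplus V_4$. We construct a function that is detected only by nilpotent variations of the holonomy.

\begin{lem}\label{lem:point}
For $S=\R^{0|6}$ there are a nilpotent $Y\in\fg(S)$, odd elements $v_j\in C^\infty(S)\otimes_\C V_j$ for $j=2,4$, and an invariant trilinear form $c$ on $\fg_\C\times V_2\times V_4$, such that
\[
Yv_2=0,\qquad Yv_4=0,\qquad c(Y,v_2,v_4)\ne0.
\]
\end{lem}

\begin{proof}
Identify $C^\infty(S)$ with $\bigwedge^\bullet(V_2^*\oplus V_4^*)$. Since $V_2\otimes V_4\simeq\fg_\C\oplus\Sym^4V_2$ and $\bigwedge^3V_4^*\simeq V_4\simeq V_4^*$, there are nonzero $G$-invariant tensors
\[
Y\in\fg_\C\otimes V_2^*\otimes V_4^*,\qquad v_2\in V_2\otimes V_2^*,\qquad v_4\in V_4\otimes\textstyle\bigwedge^3V_4^*.
\]
The products
\[
Yv_2\in V_2\otimes\textstyle\bigwedge^2V_2^*\otimes V_4^*,\qquad Yv_4\in V_4\otimes V_2^*\otimes\bigwedge^4V_4^*
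\]
are invariant. The top exterior powers are trivial representations, so both products vanish by Schur's lemma.

The coefficients of $v_2$ and $v_4$ form bases of $V_2^*$ and $\bigwedge^3V_4^*$. Exterior multiplication into top degree is a perfect pairing. Hence
\[
Y\otimes v_2\otimes v_4\in\fg_\C\otimes V_2\otimes V_4\otimes\textstyle\bigwedge^6(V_2^*\oplus V_4^*)
\]
is a nonzero invariant tensor, and some invariant form $c$ is nonzero on it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\xi_2,\xi_4$ be the first two components of $\xi$ in the decomposition $M\otimes_\R\C=V_2\oplus V_4\oplus\overline V_2\oplus\overline V_4$. On the fields with $h_1\ne-1$, define
\[
f(\Phi)=c(\log h_1,\xi_2,\xi_4).
\]
This function is $G$-invariant, has weight~2, and is independent of~$\Lambda$.

Take $h$, $\fa$, $\Phi$ and $Y$ as in Definition~\ref{defn:analytic}(2). If $h\ne(1,1)$ or $\fa\ne0$, then no nonzero vector of $V_2$ is both fixed by $h$ and annihilated by~$\fa$, so $\xi_2=0$. Otherwise $Y=0$ and $\log h_1=0$. In both cases $f(\Phi^Y)=f(\Phi)=0$. So $f$ is weakly analytic and vanishes on every twisted sector.

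On the other hand, Lemma~\ref{lem:point} provides a field over $\R^{0|6}$ with any constant lattice and with
\[
h=(e^Y,1),\qquad z=0,\qquad A=0,\qquad x=0,\qquad\xi=(v_2,v_4,0,0).
\]
It lies over every neighborhood of $\iota(\tau,[1,1])$, and $f$ is nonzero on it. Thus $f$ defines a nonzero germ in~$\N^2$.

Now restrict to the diagonal torus $T$, whose Lie algebra $\ft$ is spanned by $H={\rm diag}(i,-i)$. Write $\log h_1=yH$. The equation $h_1\xi_2=\xi_2$ gives $y\xi_2=0$, so $f$ restricts to zero. Hence restriction from $G$ to $T$ is not injective on the stalk of $\iota^{-1}\Cw^\bullet$ at the trivial bundle. It is injective on the corresponding stalk of $\dEll_G^\bullet(M)$, by~\eqref{eq:ev}: an invariant holomorphic germ that vanishes on $\ft$ vanishes on $\fg$, and hence on~$\fg_\C$. So no isomorphism between the two sheaves is natural in~$G$.
\end{proof}

\begin{rmk}
The proof of~\cite[Theorem~6.15]{BET18} appeals to Chevalley restriction to conclude that restriction to a maximal torus is an isomorphism. The function $f$ lies in the kernel of that restriction.
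\end{rmk}

\appendix

\section{Sheaves on the site of supermanifolds}\label{app}

\subsection{Open subsheaves}\label{app:open}
A subsheaf $U\subset\Y$ is \emph{open} if its pullback along every map $S\to\Y$ is an open sub-supermanifold of~$S$. Such a pullback is determined by its points, so $U$ is determined by $U(\pt)\subset\Y(\pt)$. The subsets that occur are exactly those whose preimage in every $S_{\rm red}$ is open. They form a topology on $\Y(\pt)$, and a sheaf on $\Y$ is a sheaf on this space.

Since $S$ and $S_{\rm red}$ have the same points, restricting $\Y$ to ordinary manifolds does not change the topology. We therefore omit this restriction, denoted $i^*$ in~\cite{BET18}, from the notation. Since $S$-points of a coarse quotient by a Lie group lift locally, the open subsets of the quotient correspond to the invariant open subsets of~$\Y$.

\subsection{Functions of vectors and 1-forms}
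Let $V$ be a finite-dimensional real vector space. Versions of the next two lemmas appear in~\cite[\S A.3]{BET18}. The first proof follows the descent argument given there. The second borrows the idea of testing on a cubic monomial, but avoids the tensor product expansions. For ordinary manifolds, compare~\cite{FH}.

\begin{lem}\label{lem:hol}
Let $N$ be a supermanifold and $W\subset N\times V_\C$ an open subset. The functions on the corresponding open subsheaf of $N\times\underline V$ are the functions on $W$ that are holomorphic along~$V_\C$.
\end{lem}

\begin{proof}
An $S$-point of $V_\C$ is a pair $(z,\bar z)$ in $\underline V(S)$ with conjugate reduced parts. Forgetting $\bar z$ is an epimorphism onto $\underline V$, and two lifts differ by a nilpotent. So a function $F$ descends exactly when it is unchanged by adding a nilpotent to~$\bar z$. By Taylor's formula, this holds if $\bar\partial F=0$. Conversely, adding $\theta_1\theta_2v$, for $v\in V$ and two new odd parameters, gives $\bar\partial_vF=0$.
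\end{proof}

\begin{lem}\label{lem:forms}
For any sheaf $\Y$, every function $f$ on $\Y\times\Omega^1(-;V)$ is pulled back from~$\Y$.
\end{lem}

\begin{proof}
Locally, a $V$-valued 1-form on $S$ is a finite sum of terms $u\,dv$, with $u\in C^\infty(S)\otimes V$ and $v$ an even or odd function. So it suffices to prove
\begin{equation}\label{eq:udv}
f(y,A+u\,dv)=f(y,A)\qquad\text{for all } y\in\Y(S),\ A\in\Omega^1(S;V).
\end{equation}

First consider the function $f(y,A+u\,dt)$ on $S\times\R$. By naturality under translations of $\R$, it is independent of~$t$. Restricting to $t=0$ shows that it equals $f(y,A)$. Pulling back along graphs proves~\eqref{eq:udv} for maps $v\colon S\to\R$. Locally every even function is a complex linear combination of two such maps, so~\eqref{eq:udv} holds for all even~$v$.

Next, on $S\times\R^{0|1}$ write $f(y,A+u\,d\theta)=f(y,A)+\theta F$ with $F\in C^\infty(S)$. Pull back to $S\times\R^{0|3}$ along $\theta=\theta_1\theta_2\theta_3$. With the convention that $d$ preserves parity,
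\[
2\,d(\theta_1\theta_2\theta_3)=\theta_1\,d(\theta_2\theta_3)+\theta_2\,d(\theta_3\theta_1)+\theta_3\,d(\theta_1\theta_2).
\]
Only even functions are differentiated on the right, so the even case gives $\theta_1\theta_2\theta_3F=0$. Hence $F=0$, and pulling back along graphs proves~\eqref{eq:udv} for odd~$v$.
\end{proof}

\end{document}
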